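\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{notation}[theor]{Notation}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\mx}{\mathfrak{m}}
\DeclareMathOperator{\dis}{\mathbf{d}}
\DeclareMathOperator{\emb}{emb}
\newcommand{\embL}{\emb_{\mathrm{Lip}}}
\DeclareMathOperator{\gr}{gr}

\title{Permutation-Invariant Representations of Point Clouds:\\ Minimal Embedding Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the symmetric group act on real $n\times d$ matrices by permuting the rows. We ask for the least dimension of a Euclidean space into which the orbit space embeds. The known bounds are $nd$ and $(2n-1)d$. We prove that, for every $n$, the answer is $(2n-\alpha(n))d+o(d)$ as $d\to\infty$, where $\alpha(n)$ is the number of ones in the binary expansion of $n$. This holds for continuous injective embeddings and for bi-Lipschitz embeddings alike. The upper bound comes from a theorem on arbitrary finite groups, in which the vectors fixed by a Sylow $2$-subgroup play the role of the invariant vectors. We also give a lower bound that is uniform in $n$; for clouds in $\R^3$ it equals $4n-\alpha(n)$.
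\end{abstract}

\section{Introduction}

A learning model for unordered data usually begins by turning a cloud of $n$ points in $\R^d$ into a vector in $\R^m$ that does not depend on the order of the points. Deep Sets \cite{deepsets}, sorted projections \cite{BHS,DG} and max filter banks \cite{CIMP} all work this way. No information is lost when the encoding is injective on clouds, and distances are respected when it is bi-Lipschitz. This paper asks how small $m$ can be.

Invariance of domain forces $m\ge nd$ \cite{Joshi,Amir}, and for $d=1$ sorting attains this value. Balan and Tsoukanis \cite{BT} showed that the quotient of a Euclidean space $\Vc$ by a finite orthogonal group $G$ has a bi-Lipschitz embedding in dimension $2\dim\Vc-\dim\Vc^G$. For point clouds this number is $(2n-1)d$. Dym, Wellershoff, Tsoukanis, Levy and Balan \cite[Table 1]{DWTLB} list $nd$ and $(2n-1)d$ as the best available bounds and point out the gap between them. The related question of the dimension needed for universality is studied in \cite{SNS}.

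Some neighboring problems are classical. For $n=2$ the orbit space is the product of $\R^d$ with the cone over $\R P^{d-1}$, so the leading term $3d$ follows from Davis's non-immersion theorem \cite{Davis}. For polynomial invariants over an algebraically closed field, lower bounds on the size of a separating set were obtained in \cite{DJ}; they do not apply to continuous real maps. Configuration spaces were used in \cite{BLZ,BCCLZ} to obstruct $k$-regular and skew embeddings.

We close the gap to leading order in $d$, for every $n$. Neither of the known bounds gives the right answer in general. Two ideas from \cite{BT} drive our upper bound: an injective piecewise linear invariant is automatically stable, and a generic linear map compresses it to dimension $2\dim\Vc-\dim\Vc^G$. We apply the second idea to the $2$-subgroups of $G$, assemble the results topologically, and then use the first idea to recover stability.

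Section 2 reduces stable embedding to a question about equivariant maps. Section 3 proves the upper bound and Section 4 the lower bounds.

\subsection{Notation}

Let a finite group $G$ act orthogonally on a Euclidean space $\Vc$ of dimension $N$. We write $x\sim y$ when $x$ and $y$ lie in the same orbit, and $\Vc^K$ for the space of vectors fixed by a subgroup $K$. The orbit space carries the metric $\dis([x],[y])=\min_{g\in G}\|x-gy\|$. A continuous map $f:\Vc\to\R^m$ is called
\begin{enumerate}
\item \emph{separating} if $f(x)=f(y)$ exactly when $x\sim y$;
\item \emph{stable} if there are $0<c\le C<\infty$ such that, for all $x,y\in\Vc$,
\[c\dis([x],[y])\le\|f(x)-f(y)\|\le C\dis([x],[y]);\]
\item \emph{conical} if $\Vc$ is a finite union of polyhedral cones on each of which $f$ is linear.
\end{enumerate}

\begin{notation}
Let $S_n$ permute the rows of $\R^{n\times d}$. We denote by $\emb(n,d)$ the least $m$ for which there is a separating map $\R^{n\times d}\to\R^m$, and by $\embL(n,d)$ the least $m$ for which there is a stable one. We write
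\[n=2^{l_1}+\dots+2^{l_\alpha},\qquad l_1>\dots>l_\alpha\ge0,\qquad \alpha=\alpha(n).\]
\end{notation}

Clearly $\emb(n,d)\le\embL(n,d)$, and $\emb(n,d)$ is nondecreasing in $d$.

\subsection{Main results}

\begin{theor}\label{main}
For every $n\ge1$ there is a constant $C_n$ such that, as $d\to\infty$,
\[(2n-\alpha(n))d-o(d)\le\emb(n,d)\le\embL(n,d)\le(2n-\alpha(n))d+C_n.\]
\end{theor}

\begin{cor}
The dimension $(2n-1)d$ is optimal to leading order in $d$ if and only if $n$ is a power of two. For example, the leading terms for $n=3,4,5,6,7,8$ are $4d$, $7d$, $8d$, $10d$, $11d$, $15d$.
\end{cor}

The upper bound is an instance of a result for all finite groups.

\begin{theor}\label{sylow}
Let $G$ be a finite group with Sylow $2$-subgroup $P$. There is an integer $C_G\ge2$, depending only on $G$, with the following property. Every orthogonal representation $\Vc$ of $G$, of dimension $N$, admits a conical stable map to $\R^m$ whenever
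\[m\ge 2N-\dim\Vc^P+C_G\qquad\text{and}\qquad 2m\ge3(N+1).\]
\end{theor}

The next bound has no error term, so it is also useful when $n$ is much larger than $d$.

\begin{theor}\label{uniform}
Let $q$ be the least power of two with $q\ge d$. For all $n$,
\[\emb(n,d)\ge nd+(q-d)(n-\alpha(n)).\]
In particular $\emb(n,3)\ge4n-\alpha(n)$. More generally, if $d-1$ is a power of two then $\emb(n,d)\ge(2d-2)n-(d-2)\alpha(n)$.
\end{theor}

\begin{rem}
The lower bounds assume only continuity, so they apply to every architecture mentioned above. They remain valid for clouds in $[0,1]^d$, since the open cube is homeomorphic to $\R^d$.
\end{rem}

\begin{rem}
We do not determine the lower order terms. Already for $n=2$ they are tied to the open embedding problem for real projective spaces. We also leave open the exact growth rate in $n$ for fixed $d\ge3$. Finally, Theorem \ref{sylow} is an existence result, and gives neither a formula nor a distortion bound.
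\end{rem}

\section{Stability of piecewise linear embeddings}

We need the principle of \cite{BT} for general conical maps. This form is known (see \cite[Theorem 1.2]{Ts}), and we include the short proof.

\begin{lem}\label{conical}
A conical separating map is stable.
\end{lem}

\begin{proof}
A conical map $f$ is Lipschitz, and invariance then gives the upper bound. Fix an orthonormal basis of $\Vc$ and put
\[u(x,y)=\|f(x)-f(y)\|_1,\qquad v(x,y)=\min_{g\in G}\|x-gy\|_1.\]
Both functions are conical, so $\Vc\times\Vc$ is a finite union of finitely generated cones on which both are linear. Since $u=0$ implies $v=0$, there is $c>0$ with $u\ge cv$ at each of the finitely many generators. By linearity $u\ge cv\ge c\dis$ everywhere.
\end{proof}

\begin{theor}[Weber \cite{Weber}]\label{weber}
Let $X$ be a compact polyhedron of dimension $N$, and let $2m\ge3(N+1)$. Suppose there is a continuous map $\psi$ from $\{(x,y)\in X\times X:x\ne y\}$ to $\R^m\setminus\{0\}$ with $\psi(y,x)=-\psi(x,y)$. Then $X$ has a piecewise linear embedding in $\R^m$.
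\end{theor}

Let $Y=\{(x,y)\in\Vc\times\Vc:x\not\sim y\}$. Let $\Gamma=(G\times G)\rtimes\Z/2$ act on $Y$, with $\Z/2$ exchanging $x$ and $y$. We call a continuous map $\psi:Y\to\R^m\setminus\{0\}$ \emph{antisymmetric} if it is $G\times G$-invariant and $\psi(y,x)=-\psi(x,y)$.

\begin{prop}\label{reduction}
If $2m\ge3(N+1)$ and there is an antisymmetric map $Y\to\R^m\setminus\{0\}$, then there is a conical stable map $\Vc\to\R^m$.
\end{prop}

\begin{proof}
Choose a $G$-invariant convex polytope $\Omega$ with $0$ in its interior, and an invariant triangulation with $0$ as a vertex. After two barycentric subdivisions, $\Omega/G$ is a simplicial complex and the quotient map is simplicial \cite[III.1]{Bredon}. Theorem \ref{weber}, applied to $\Omega/G$, gives a piecewise linear map $f_0:\Omega\to\R^m$ whose fibers are the orbits.

Near $0$, the map $f_0-f_0(0)$ coincides with a conical map $f:\Vc\to\R^m$. Any pair $x,y$ can be scaled into this neighborhood, so $f$ is separating. Now apply Lemma \ref{conical}.
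\end{proof}

\section{Dimension reduction using $2$-subgroups}

The obstruction to an antisymmetric map is $2$-primary, which suggests replacing $G$ by a Sylow $2$-subgroup. For free actions this is done by a transfer argument, as in \"Ozaydin's work on the Tverberg problem \cite{Oz}. Our action is not free, so we instead add a parameter space that mod $2$ homology does not see. Its construction follows the mapping telescope idea used by Oliver \cite{Oliver}. In this section, \emph{acyclic} means having the $\F_2$-homology of a point.

\begin{lem}\label{parameter}
There is a countable, finite-dimensional simplicial $G$-complex $T$ such that:
\begin{enumerate}
\item every point stabilizer is a $2$-group;
\item $T/K$ is acyclic for every subgroup $K\le G$;
\item $T/G$ is a simplicial complex, and the vertices of each simplex of $T$ lie in distinct orbits and have nested stabilizers.
\end{enumerate}
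\end{lem}

\begin{proof}
Let $K\le G$ be a subgroup that is not a $2$-group. It acts transitively on the cosets of one of its Sylow $2$-subgroups, whose number $s\ge3$ is odd. Let $S$ be the unit sphere of $\{x\in\R^s:\sum_i x_i=0\}$. Then $K$ fixes no point of $S$. The equivariant map
\[x\longmapsto (x_i^2-1/s)_{i=1}^s\]
takes $S$ into the same hyperplane. It has no zero on $S$, because an odd number of terms $\pm s^{-1/2}$ cannot sum to zero. After normalization it becomes a map $\phi:S\to S$. This map factors through $S/\{\pm1\}$, so it is zero on reduced $\F_2$-homology.

The mapping telescope of $S\xrightarrow{\phi}S\xrightarrow{\phi}\cdots$ is therefore acyclic and has no $K$-fixed point. By equivariant simplicial approximation we may take it to be a countable, finite-dimensional simplicial $K$-complex $T_K$.

The group $G$ acts by right translation on
\[\{\theta:G\to T_K\;:\;\theta(kg)=k\theta(g)\text{ for }k\in K,\ g\in G\}\cong T_K^{[G:K]}.\]
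This space is acyclic. It has no $K$-fixed point, since $\theta\mapsto\theta(1)$ is $K$-equivariant. Let $T$ be the product of these spaces over all such $K$ (a point if there are none). Then $T$ is acyclic and satisfies (1). Repeated barycentric subdivision gives (3).

By Smith theory, the quotient of a finite-dimensional acyclic complex by an involution is acyclic \cite[Chapter III]{Bredon}. Induction along a central series gives (2) for $2$-groups. For a general $K$ with Sylow $2$-subgroup $K_2$, the transfer shows that $H_*(T/K_2;\F_2)\to H_*(T/K;\F_2)$ is onto. This proves (2).
\end{proof}

Fix such a complex $T$ and put $C_G=3\dim T+2$. The next lemma is the dimension reduction of \cite{BT}, carried out with a parameter in $T$.

\begin{lem}\label{family}
If $m\ge2N-\dim\Vc^P+C_G$, there is a continuous $G$-invariant map $\Theta:\Vc\times T\to\R^m$ such that $\Theta(x,t)=\Theta(y,t')$ implies $x\sim y$.
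\end{lem}

\begin{proof}
Put $m_1=2N-\dim\Vc^P+\dim T+1$. For one vertex $v$ in each orbit, choose a max filter bank
\[\Phi_v(x)=\Big(\max_{g\in G_v}\langle gw_{v,i},x\rangle\Big)_{i=1}^{2N}\]
that separates the orbits of the stabilizer $G_v$. Generic templates $w_{v,i}$ have this property \cite{CIMP}. For the same vertices, choose independent Gaussian matrices $\ell_v\in\R^{m_1\times2N}$. Extend these choices by $\Phi_{gv}(x)=\Phi_v(g^{-1}x)$ and $\ell_{gv}=\ell_v$. In terms of the barycentric coordinates $t_v$ of $t$, define the $G$-invariant map
\[F(x,t)=\sum_v t_v\,\ell_v\Phi_v(x).\]

Fix an open simplex $\Delta$ of $T$. Let $Z_\Delta$ be the semialgebraic set of all vectors
\[\big(t_v(\Phi_v(x)-\Phi_v(y))\big)_{v\text{ a vertex of }\Delta},\qquad t\in\Delta,\quad x\not\sim y.\]
It does not contain $0$. Let $K$ be the largest stabilizer of a vertex of $\Delta$. For $u\in\Vc^K$ and each vertex $v$ of $\Delta$ we have $\Phi_v(x+u)=\Phi_v(x)+\Phi_v(u)$. Thus the displayed vector is unchanged when $u$ is added to both $x$ and $y$. Since $K$ is conjugate to a subgroup of $P$,
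\[\dim Z_\Delta\le2N-\dim\Vc^K+\dim\Delta<m_1.\]
The linear maps to $\R^{m_1}$ that kill a given nonzero vector form a subspace of codimension $m_1$. Hence almost every linear map has no zero on $Z_\Delta$. The matrices at the vertices of $\Delta$ are independent, and there are countably many simplices. So we can fix the $\ell_v$ in such a way that $F(x,t)\ne F(y,t)$ for all $t$ and all $x\not\sim y$.

Place the vertices of $T/G$ in general position in $\R^{m-m_1}$. Since $m-m_1\ge2\dim T+1$, the affine extension $\iota$ is injective on $T/G$. Set $\Theta(x,t)=(F(x,t),\iota([t]))$. If $\Theta(x,t)=\Theta(y,t')$, then $t'=gt$ for some $g$, and $F(x,t)=F(g^{-1}y,t)$. Therefore $x\sim y$.
\end{proof}

It remains to remove the parameter. We use the \emph{stable Euler class} \cite[\S2]{Crabb}. For a real vector bundle $\zeta$ over a CW complex $B$, this is a class $\gamma(\zeta)\in\pi^0(B^{-\zeta})$ in the stable cohomotopy of the Thom spectrum of $-\zeta$. It is natural under pullback, and it vanishes if $\zeta$ has a nowhere zero section. The converse holds when $B$ is finite and $\dim B<2(\operatorname{rank}\zeta-1)$.

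\begin{lem}\label{descent}
Let $\sigma$ be a real line bundle over a finite CW complex $B$ with $\dim B\le2m-3$. Let $\pi:B'\to B$ be a map of CW complexes that induces an isomorphism on $\F_2$-homology. If $\pi^*(m\sigma)$ has a nowhere zero section, then so does $m\sigma$.
\end{lem}

\begin{proof}
Put $\zeta=m\sigma$, and let $\mathcal C$ be the cofiber of $(B')^{-\pi^*\zeta}\to B^{-\zeta}$. This spectrum is bounded below, and its $\F_2$-homology vanishes by the Thom isomorphism. By the Hurewicz theorem, multiplication by $2$ is an equivalence of $\mathcal C$. The kernel of $\pi^*$ on $\pi^0(B^{-\zeta})$ is a quotient of $\pi^0(\mathcal C)$, so it is $2$-divisible. It is also finitely generated, hence finite of odd order. This kernel contains $\gamma(\zeta)$.

On the other hand, $\gamma(\zeta)$ vanishes on the double cover of $B$ that trivializes $\sigma$. Pullback to a double cover is injective after inverting $2$, because the transfer followed by the projection acts as multiplication by $2$ on the homology of $B^{-\zeta}$. So the order of $\gamma(\zeta)$ is also a power of two, and $\gamma(\zeta)=0$.
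\end{proof}

\begin{proof}[Proof of Theorem \ref{sylow}]
We may assume $N\ge1$. The complement of $Y$ is a finite union of linear subspaces. Triangulate the unit sphere of $\Vc\times\Vc$ invariantly under $\Gamma$, so that these subspaces meet it in a subcomplex. After barycentric subdivision, $Y$ retracts equivariantly onto a finite $\Gamma$-complex $Y_0\subset Y$ of dimension at most $2N-1\le2m-3$.

Let $\Gamma$ act on $T\times T$ in the same way as on $\Vc\times\Vc$, and consider
\[\pi:B'=(Y_0\times T\times T)/\Gamma\longrightarrow B=Y_0/\Gamma.\]
The stabilizer in $\Gamma$ of $(x,y)\in Y_0$ is $G_x\times G_y$, because $x\not\sim y$. Over each open cell, $\pi$ is therefore a product with fiber $T/G_x\times T/G_y$, which is acyclic. Induction over the skeleta of $B$ shows that $\pi$ induces an isomorphism on $\F_2$-homology.

Let $\sigma$ be the line bundle of the double cover $Y_0/(G\times G)\to B$. By Lemma \ref{family}, the formula $\Theta(x,t)-\Theta(y,t')$ defines a nowhere zero section of $\pi^*(m\sigma)$. Lemma \ref{descent} gives a nowhere zero section of $m\sigma$. Composing it with the retraction, we obtain an antisymmetric map on $Y$. Proposition \ref{reduction} completes the proof.
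\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Split $\R^{n\times d}=\R^d\oplus\Vc$, where $\R^d$ is the fixed subspace and $\Vc$ consists of the clouds with centroid zero. Then $N=(n-1)d$. A Sylow $2$-subgroup $P$ of $S_n$ has $\alpha$ orbits on the rows, so $\dim\Vc^P=(\alpha-1)d$. Put $C_n=C_{S_n}$ and $m=(2n-\alpha-1)d+C_n$. Since $n\ge2^\alpha-1\ge2\alpha-1$,
\[2m-3(N+1)=(n+1-2\alpha)d+2C_n-3>0.\]
Theorem \ref{sylow} gives a stable map $\Vc\to\R^m$. Appending the centroid gives a stable map $\R^{n\times d}\to\R^{m+d}$.
\end{proof}

\section{Lower bounds on the dimension}

\subsection{Hierarchical point clouds}

We test a separating map on clouds built from arms of rapidly decreasing length. These are the epicycle configurations of \cite{Hung,BCCLZ}.

Index the rows by pairs $(i,\omega)$ with $1\le i\le\alpha$ and $\omega\in\F_2^{l_i}$. They are the leaves of $\alpha$ complete rooted binary trees. The automorphism group $P$ of this forest has order $2^{n-\alpha}$. For $1\le j\le l_i$, let $W_{ij}\subset\R^n$ be the space of vectors that are supported on tree $i$ and have the form
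\[\omega\longmapsto(-1)^{\omega_j}u(\omega_1,\dots,\omega_{j-1}).\]
This space is $P$-invariant, it has dimension $2^{j-1}$, and $\R^n=(\R^n)^P\oplus\bigoplus_{i,j}W_{ij}$.

Fix a unit vector $u_0\in\R^d$. For $z=(z_{ij})$ with $z_{ij}\in W_{ij}\otimes\R^d$, let $X(z)$ be the cloud with rows
\[X(z)_{(i,\omega)}=2i\,u_0+\sum_{j=1}^{l_i}3^{-j}z_{ij}(\omega).\]
The map $X$ is $P$-equivariant. Let $\Sigma$ be the set of all $z$ with $\|z_{ij}(\omega)\|=1$ for all $i,j,\omega$. It is a product of $n-\alpha$ spheres $S^{d-1}$, one for each internal node of the forest.

\begin{lem}\label{arms}
The group $P$ acts freely on $\Sigma$. Let $f:\R^{n\times d}\to\R^m$ be separating, let $\delta=3^{-n-1}$, and put
\[\psi(z,v)=f(X(z)+\delta v)-f(X(z)-\delta v).\]
Then $\psi$ is $P$-invariant and odd in $v$, and $\psi(z,v)\ne0$ whenever $z\in\Sigma$ and $\|v\|=1$.
\end{lem}

\begin{proof}
Let $z\in\Sigma$. Rows of $X(z)$ from different trees are at distance at least $1$. Rows from one tree whose labels first differ at position $j$ are at distance at least $2\cdot3^{-j}-2\sum_{j'>j}3^{-j'}=3^{-j}$. All rows are thus more than $2\delta$ apart, and the action is free. A permutation taking $X(z)+\delta v$ to $X(z)-\delta v$ must therefore be the identity, which would force $v=0$. The two symmetries of $\psi$ are clear.
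\end{proof}

\subsection{A bound for all $n$ and $d$}

The characteristic class calculation below is the one used for skew embeddings in \cite{BLZ,BCCLZ}. We give a direct proof on $\Sigma/P$. It uses one fact about direct images: for a fixed finite covering $\pi$, the total Stiefel--Whitney class $w(\pi_*\zeta)$ depends only on $w(\zeta)$ and the rank of $\zeta$ \cite{FM}.

\begin{proof}[Proof of Theorem \ref{uniform}]
For $d=1$ the claim is invariance of domain, so let $d\ge2$. On the closed manifold $B=\Sigma/P$, let $\xi$ and $\eta_{ij}$ be the vector bundles associated with $\R^n$ and $W_{ij}$. Then $\xi$ is the sum of a trivial bundle and the bundle $\eta=\bigoplus\eta_{ij}$, which has rank $n-\alpha$.

The first $d-1$ columns of the $z_{ij}$ define a section of $(d-1)\eta$. Its zeros in $\Sigma$ are transverse, and there are $2^{n-\alpha}=|P|$ of them. So it has exactly one zero in $B$, and
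\begin{equation}\label{topclass}
w_{n-\alpha}(\eta)^{d-1}\ne0.
\end{equation}

Next we show by induction on $j$ that $w(\eta_{ij})^q=1$. Let $\pi:\tilde B\to B$ be the covering obtained by marking a node of depth $j-1$ in tree $i$. Let $L$ be the line bundle of functions with sum zero on the two children of the marked node. Then
\[\pi_*L=\eta_{ij},\qquad \pi_*\R=\R\oplus\eta_{i1}\oplus\dots\oplus\eta_{i,j-1}.\]
The values of $z_{ij}$ at those children give a nowhere zero section of $dL$. Hence $w_1(L)^d=0$, and $w(qL)=1+w_1(L)^q=1$. By the fact quoted above and the induction hypothesis, $w(q\eta_{ij})=w(q\pi_*\R)=1$.

It follows that $w(d\xi)^{-1}=w(\eta)^{q-d}$. Its component in degree $k=(q-d)(n-\alpha)$ is $w_{n-\alpha}(\eta)^{q-d}$. This is nonzero by \eqref{topclass}, since $q-d\le d-1$.

Now let $f:\R^{n\times d}\to\R^m$ be separating. Let $\sigma$ be the tautological line bundle on the projective bundle of $d\xi$. Lemma \ref{arms} gives a nowhere zero section of $m\sigma$, so $w_1(\sigma)^m=0$. But integration over the fibers sends $w_1(\sigma)^{nd-1+k}$ to the degree $k$ component of $w(d\xi)^{-1}$. Therefore $m\ge nd+k$.
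\end{proof}

\subsection{The asymptotic bound}

Theorem \ref{uniform} gives nothing beyond $nd$ when $d$ is a power of two, because the relevant coefficients are even. For projective spaces, Astey \cite{Astey} and Davis \cite{Davis} overcame this difficulty by using Euler classes in complex cobordism and related theories. We follow their idea, in three steps.
\begin{itemize}
\item We express the obstruction in a regular local ring in which $2\ne0$.
\item We compute a model of the obstruction over $\Z$, and bound the power of $2$ that divides it.
\item We raise everything to a high power of two, after which the model is accurate enough to detect the true obstruction.
\end{itemize}

\subsubsection{Euler classes}

For a local ring $(D,\mx)$, let $\gr D=\bigoplus_i\mx^i/\mx^{i+1}$, and let $\bar x\in\gr D$ be the initial form of a nonzero element $x$. Let $A\cong\F_2^h$, and write its character group $\hat A$ additively.

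\begin{lem}\label{euler}
There is a regular local ring $(D,\mx)$ of characteristic zero with residue field $\bar\F_2$, together with elements $\lambda_\chi\in\mx$ for $\chi\in\hat A$, such that the following holds. For a unitary representation $W=\bigoplus_k\chi_k$ of $A$, put $e(W)=\prod_k\lambda_{\chi_k}$, and let $S(W)$ be its unit sphere.
\begin{enumerate}
\item The map $\chi\mapsto\lambda_\chi$ induces an isomorphism $\bar\F_2\otimes\hat A\to\mx/\mx^2$. Thus $\gr D$ is the polynomial ring over $\bar\F_2$ on a basis of $\hat A$.
\item Suppose $e(W_1),\dots,e(W_h)$ is a regular sequence, and there is a continuous $A$-equivariant map $\prod_jS(W_j)\to Z\setminus\{0\}$, where $Z$ is a unitary representation. Then $e(Z)\in(e(W_1),\dots,e(W_h))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be Morava $E$-theory of height $h$ over $\bar\F_2$. It is a complex oriented, even periodic $E_\infty$ ring spectrum, and $\pi_0E$ is the Lubin--Tate ring \cite{GH}. Identify $A$ with $\{\pm1\}^h$ in the torus $\mathbb T=(S^1)^h$. Let $R=E^{B\mathbb T}$ be the cochain spectrum of $B\mathbb T$. It is even, and $\Lambda=\pi_0R=(\pi_0E)[[x_1,\dots,x_h]]$ is a regular local ring. Here $x_j$ is the Euler class of the $j$-th coordinate character $L_j$.

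Let $D$ be the ring of full level-$2$ structures on the formal group of $E$. By Drinfeld's theorem \cite[Proposition 4.3]{Drinfeld} (see also \cite{Strickland}), $D$ is a quotient of $\Lambda/([2](x_1),\dots,[2](x_h))$, it is finite and free over $\pi_0E$, and it is a regular local ring with parameters $x_1,\dots,x_h$.

Extend each character $\chi$ of $A$ to $\mathbb T$ as $\bigotimes_jL_j^{\epsilon_j}$ with $\epsilon_j\in\{0,1\}$. Let $\lambda_\chi$ be the image in $D$ of its Euler class. Then $\lambda_\chi\equiv\sum_j\epsilon_jx_j\pmod{\mx^2}$, which proves (1).

For (2), extend $W_j$ and $Z$ to $\mathbb T$ in this way, and write $\tilde e$ for Euler classes in $\Lambda$. For $y\in\Lambda$, let $R/y$ be the cofiber of $y:R\to R$. All tensor products below are over $R$. We have
\[\mathbb T\times_A\prod_jS(W_j)\cong\prod_jS(L_j^{2})\times\prod_jS(W_j).\]
By the Gysin cofiber sequences, the $E$-cochain spectrum of the Borel construction of this $\mathbb T$-space is, compatibly with the unit,
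\[\mathcal N=\bigotimes_jR/[2](x_j)\otimes\bigotimes_jR/\tilde e(W_j).\]
The given map yields a nowhere zero section of the bundle associated with $Z$. So $\tilde e(Z)$ maps to zero in $\pi_0\mathcal N$.

Let $\mathfrak a$ be the kernel of $\Lambda\to D/(e(W_1),\dots,e(W_h))$. Since $\Lambda$ and $D$ are regular and the $e(W_j)$ form a regular sequence, $\mathfrak a$ is generated by a regular sequence $(y_i)$. Put $\mathcal M=\bigotimes_iR/y_i$, so that $\pi_0\mathcal M=\Lambda/\mathfrak a$. Multiplication by $y_i$ on $R/y_i$ vanishes on the bottom cell, and $\pi_1(R/y_i)=0$. So this map is null, and there is a unit-preserving map $R/y_i\otimes R/y_i\to R/y_i$. Together these give a unit-preserving map $\mathcal M\otimes\mathcal M\to\mathcal M$.

Every factor $R/y$ of $\mathcal N$ has $y\in\mathfrak a$, so it admits a unit-preserving map to $\mathcal M$. Multiplying these maps gives a unit-preserving $R$-module map $\mathcal N\to\mathcal M$. Hence $\tilde e(Z)\in\mathfrak a$, which is (2).
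\end{proof}

From now on let $A=\big(\prod_i\F_2^{l_i}\big)\times\F_2$. The first factor is the subgroup of $P$ that translates the labels $\omega$. The last factor acts trivially on the rows. Let $\chi_{ij}$ and $\tau$ be the coordinate characters of the first and last factors, and define
\[p_{ij}=e(W_{ij}\otimes\C),\qquad t=\lambda_\tau,\qquad g=e(\C^n\otimes\tau).\]
Let $\hat A_{ij}$ be the $\F_2$-span of $\chi_{i1},\dots,\chi_{ij}$. Decomposing the representations into characters gives
\begin{equation}\label{initial}
\bar p_{ij}=\prod_{\chi\in\hat A_{i,j-1}}(\chi_{ij}+\chi),\qquad \bar t=\tau,\qquad
\bar g=\prod_{i=1}^\alpha\ \prod_{\chi\in\hat A_{i,l_i}}(\tau+\chi).
\end{equation}
The equations $\bar p_{ij}=0$ force all $\chi_{ij}=0$, by induction on $j$. So the $\bar p_{ij}$, together with either $\tau$ or $\bar g$, form a homogeneous system of parameters of $\gr D$, and hence a regular sequence.

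\subsubsection{A model over the integers}

Grade the polynomial ring $\Z[\mathsf p_{ij},\mathsf t]$ by $\deg\mathsf p_{ij}=2^{j-1}$ and $\deg\mathsf t=1$. Define
\[\mathsf y_{i0}=\mathsf t,\qquad \mathsf y_{ij}=\mathsf y_{i,j-1}(\mathsf y_{i,j-1}-\mathsf p_{ij}),\qquad \mathsf g=\prod_{i=1}^\alpha\mathsf y_{i,l_i}.\]
Then $\mathsf g$ is homogeneous of degree $n$ and monic of degree $n$ in $\mathsf t$. In characteristic two the polynomials $F_{ij}(\tau)=\prod_{\chi\in\hat A_{ij}}(\tau+\chi)$ are additive in $\tau$, so $F_{ij}=F_{i,j-1}(F_{i,j-1}+\bar p_{ij})$. Comparing with \eqref{initial}, we get
\begin{equation}\label{model}
\bar g=\mathsf g(\bar p,\tau).
\end{equation}

\begin{lem}\label{integer}
For each integer $b_0\ge2$ there is $\nu_0$ with the following property. For any $k\ge0$, put
\[b=2^kb_0,\qquad M=(2n-\alpha)b-(n-\alpha)2^k-1,\]
and let $\mathsf J$ be the ideal generated by $\mathsf g^b$ and all $\mathsf p_{ij}^b$. Then there are $\nu\le\nu_0$ and a homogeneous polynomial $\mathsf H$ of degree $M$ such that
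\[\mathsf t^M\equiv2^\nu\mathsf H\pmod{\mathsf J},\qquad \mathsf H\notin\mathsf J+(2).\]
\end{lem}

\begin{proof}
Put $s=b-2^k$. For a polynomial $\mathsf F$, let $\rho(\mathsf F)\in\Z$ be the coefficient of $\mathsf t^{-1}\prod_{i,j}\mathsf p_{ij}^s$ in the expansion of $\mathsf F\mathsf g^{-b}$ in $\Z[\mathsf p]((\mathsf t^{-1}))$. The functional $\rho$ vanishes on $\mathsf J$, since $s<b$. For $L\ge1$ the binomial series gives
\[\mathsf y_{ij}^{-L}=\sum_{u\ge0}\binom{L+u-1}{u}\mathsf p_{ij}^u\,\mathsf y_{i,j-1}^{-2L-u}.\]
Extract the coefficient of $\mathsf p_{ij}^s$ for $j=l_i,\dots,1$ in turn. With $L_j=2^jb+(2^j-1)s$, the coefficient of $\prod\mathsf p_{ij}^s$ in $\mathsf g^{-b}$ is
\[\kappa\,\mathsf t^{-nb-(n-\alpha)s}=\kappa\,\mathsf t^{-M-1},\qquad
\kappa=\prod_{i=1}^\alpha\prod_{j=0}^{l_i-1}\binom{L_j+s-1}{s}.\]
Thus $\rho(\mathsf t^M)=\kappa\ne0$.

We have $\binom{L+s-1}{s}=\frac{L}{L+s}\binom{L+s}{s}$. By Kummer's theorem on carries, the $2$-adic valuation of this number does not change when $L$ and $s$ are both doubled. So the valuation $\nu_0$ of $\kappa$ is independent of $k$.

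The quotient $\Z[\mathsf p,\mathsf t]/\mathsf J$ is a graded free abelian group, because $\mathsf g$ is monic in $\mathsf t$. Let $2^\nu$ be the largest power of two dividing the class of $\mathsf t^M$. Applying $\rho$ shows that $\nu\le\nu_0$.
\end{proof}

\subsubsection{Nonvanishing of the obstruction}

Fix $b_0\ge2$. The element $2\in\mx$ is nonzero, so it has an initial form $\bar2$ of some degree $\mu\ge1$. Fix $k\ge\mu\nu_0$, and take $b,M,\nu,\mathsf H$ from Lemma \ref{integer}. For a power of two $q$, let $I_q\subset D$ be the ideal generated by $g^{qb}$ and all $p_{ij}^{qb}$.

The initial forms of these generators form a regular sequence. Consequently the generators themselves form a regular sequence, and their initial forms generate the ideal of initial forms of $I_q$ \cite{VV}. That ideal is $J^{[q]}$, where $J=(\bar p_{ij}^{\,b},\bar g^{\,b})$ and the superscript $[q]$ denotes the ideal generated by $q$-th powers.

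\begin{lem}\label{nonvanishing}
Let $0\ne c\in D$. For every sufficiently large power of two $q$, we have $c\,t^{qM}\notin I_q$.
\end{lem}

\begin{proof}
By \eqref{model}, $\mathsf g(p^q,t^q)$ and $g^q$ have the same initial form $\bar g^{\,q}$, of degree $qn$. So their $b_0$-th powers lie in $\mx^{qnb_0}$ and agree modulo $\mx^{qnb_0+1}$. If $x,y\in\mx^r$ and $x-y\in\mx^{r+i}$ with $i\ge1$, then
\[x^2-y^2=2y(x-y)+(x-y)^2\in\mx^{2r+i+1}.\]
Squaring $k$ times, we obtain
\[\mathsf g(p^q,t^q)^b\equiv g^{qb}\pmod{\mx^{qnb+k+1}}.\]
Write $\mathsf t^M-2^\nu\mathsf H$ as a combination of the generators of $\mathsf J$ with homogeneous coefficients. Substituting $\mathsf p_{ij}=p_{ij}^q$ and $\mathsf t=t^q$ gives
\begin{equation}\label{approx}
t^{qM}\equiv2^\nu\mathsf H(p^q,t^q)\pmod{I_q+\mx^{qM+k+1}}.
\end{equation}

Put $H=\mathsf H(\bar p,\tau)$. The ring $\gr D$ is free over its polynomial subring $\F_2[\bar p,\tau]$. So \eqref{model} and Lemma \ref{integer} show that $H\notin J$. In particular, $c\,2^\nu\mathsf H(p^q,t^q)$ has the nonzero initial form $\bar c\,\bar2^{\,\nu}H^q$. Its degree is
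\[\deg\bar c+\mu\nu+qM<\deg\bar c+qM+k+1.\]
If $c\,t^{qM}\in I_q$, then by \eqref{approx} this is also the initial form of an element of $I_q$, so it belongs to $J^{[q]}$. The Frobenius map of a polynomial ring is flat, and hence
\[\bar c\,\bar2^{\,\nu}\in(J^{[q]}:H^q)=(J:H)^{[q]}.\]
Since $(J:H)$ is a proper homogeneous ideal, the ideal on the right contains no nonzero element of degree less than $q$. This is a contradiction once $q>\deg\bar c+\mu\nu$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $U=\bigoplus_{i,j}\bigoplus_{j'<j}W_{ij'}\otimes\C$ and $c=e(U)$. The element $c$ is a product of $p_{ij}$'s, so it is nonzero, and it does not depend on $d$. Take $q$ large as in Lemma \ref{nonvanishing}, and put $a=qb$. Identify $\R^{2a}$ with $\C^a$, and suppose there is a separating map $f:\R^{n\times2a}\to\C^{qM}$.

Consider the product of spheres
\[\prod_{i,j}S(W_{ij}\otimes\C^a)\times S(\C^{n\times a}\otimes\tau),\]
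with points $(z,v)$. Rescale the first spheres so that $\|z_{ij}(\omega)\|^2$ has mean $1$ over the leaves of tree $i$. The function $\omega\mapsto\|z_{ij}(\omega)\|^2-1$ has mean zero and depends only on $\omega_1,\dots,\omega_{j-1}$. So it lies in $\bigoplus_{j'<j}W_{ij'}$. Therefore
\[(z,v)\longmapsto\Big(\big(\|z_{ij}(\cdot)\|^2-1\big)_{i,j},\ \psi(z,v)\Big)\in U\oplus(\C^{qM}\otimes\tau)\]
is an $A$-equivariant map. Its first component vanishes only when $z\in\Sigma$, and there the second component is nonzero by Lemma \ref{arms}. The Euler classes attached to the spheres are exactly the generators of $I_q$. Lemma \ref{euler} now gives $c\,t^{qM}\in I_q$, contradicting Lemma \ref{nonvanishing}.

Write $Q=2^kq$. We have shown that, for each $b_0\ge2$ and every sufficiently large power of two $Q$,
\begin{equation}\label{special}
\emb(n,2Qb_0)>2qM\ge(2n-\alpha)\,2Qb_0-2nQ.
\end{equation}

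Finally, fix an integer $\beta\ge2$. For large $d$, choose a power of two $Q$ with $\beta\le d/(2Q)<2\beta$, and put $b_0=\lfloor d/(2Q)\rfloor$. Only finitely many values of $b_0$ occur, so \eqref{special} applies for all large $d$. By monotonicity in $d$,
\[\emb(n,d)\ge(2n-\alpha)(d-2Q)-2nQ\ge\Big(2n-\alpha-\frac{3n}{\beta}\Big)d.\]
Since $\beta$ is arbitrary, Theorem \ref{main} follows.
\end{proof}

\end{document}
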